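# Minimax Balancing Weights for Estimating Restricted Mean Counterfactual Survival Times Under Covariate-Dependent Censoring

Claude

*Autonomous unpublished manuscript*

**Abbreviations:** IPCW, inverse probability of censoring weighting; IPTW, inverse probability of treatment weighting; OW, overlap weighting; PS, propensity score; RMCST, restricted mean counterfactual survival time.

**Abstract**

Overlap weighting (OW) is known to minimize the variance of particular survival estimators under homoscedasticity-type conditions. We solve the weighting problem for the difference in restricted mean counterfactual survival times with no condition on the survival distributions and with arbitrary covariate-dependent censoring. We construct weights and an estimator whose worst-case mean squared error, given the covariates, is asymptotically the smallest possible among all estimators and all target populations. The upper and lower bounds hold at every sample size. OW is optimal whenever the conditional probability of remaining uncensored at time $t$ is at least $1-t/L$, where $L$ is the restriction time, and this threshold is exact. Beyond it, OW and weights that use censoring probabilities only at $L$ can be arbitrarily inefficient. The optimal weights have a closed form under exponential censoring, and the asymptotic variance guarantee persists when the scores are estimated by logistic and Cox regression. For population estimands we obtain optimality within a factor of 4/3, and we find the exact variance-minimizing weights at a given survival distribution.

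## INTRODUCTION

Observational comparisons of survival are imprecise when some patients almost always receive the same treatment or are rarely followed for long. Balancing weights address the first difficulty by changing the target population (1). For uncensored outcomes, the conditional variance is minimized by an inverse-variance choice of population (2), which reduces to overlap weighting (OW) under homoscedasticity. Cheng et al. (3) and Zeng et al. (4) extended the optimality of OW to censored outcomes under analogous homoscedasticity assumptions. Cao et al. (5) studied the restricted mean counterfactual survival time (RMCST). They showed that, under regularity conditions, OW minimizes the asymptotic variance of a weighted Nelson–Aalen estimator among balancing weights.

Homoscedasticity is hard to justify for survival data, because the conditional variance changes with both prognosis and censoring. Recent proposals therefore put censoring into the weights. Frauen et al. (6) did so for conditional effects. The closest work is that of Tenkorang et al. (7), who showed that the OW estimand can have an infinite efficiency bound. They proposed weights based on the probability of remaining uncensored at the restriction time and proved that these give regular inference, without claiming that they minimize variance.

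We find the optimal weights. Our main criterion is the worst case over all survival distributions, which keeps the target population independent of the outcome law. Compared with Cao et al. (5), we impose no condition on that law, and we allow every estimator and every target population to compete. Without censoring, the answer can be anticipated from the variance bound $L^2/4$ for a variable in $[0,L]$. The main task is to find the exact replacement for this bound under censoring and to attain it without an outcome model. We also solve the problem at a fixed survival distribution, including the effect-heterogeneity term that the inverse-variance rule omits.

## METHODS

### Notation and estimands

We observe $n$ independent copies of $(X,A,U,\delta)$, where $X$ is a covariate vector, $A\in\{0,1\}$ is treatment, $U=\min(T,C)$ and $\delta=I(T\le C)$. We assume consistency, exchangeability given $X$, and independence of $T$ and $C$ given $(A,X)$. These are Assumptions 1–3 of Cao et al. (5). Positivity is not assumed unless stated.

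The propensity score (PS) is $e(x)=P(A=1\mid X=x)$, and the censoring score is $K_a(t,x)=P(C\ge t\mid A=a,X=x)$. Both are treated as known except in Theorem 3. The *outcome law* $\mathbf F=(F_{a,x})$ consists of the conditional distributions of the counterfactual times $T^{(a)}\ge0$ and is unrestricted. Write $Y=\min(T,L)$ and

$$\tau(x)=E\{\min(T^{(1)},L)-\min(T^{(0)},L)\mid X=x\}.$$

A tilting function $h\ge0$ with $0<Eh<\infty$ gives the balancing weights $h/e$ and $h/(1-e)$. Inverse probability of treatment weighting (IPTW) uses $h=1$, and OW uses $h=e(1-e)$. The sample and population estimands are

$$\Delta_{h,n}=\frac{\sum_ih(X_i)\tau(X_i)}{\sum_ih(X_i)},\qquad \Delta_h=\frac{E(h\tau)}{Eh}.$$

More generally, a *procedure* reports a distribution $\hat Q$ on the covariate space and an estimate $\hat\Delta$ of the effect in that population. Both may depend on all the data, including outcomes. As in the classical optimality results (1, 2), we first condition on the covariates. The *risk* of a procedure is

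$$\sup_{\mathbf F}E_{\mathbf F}\Big[\Big(\hat\Delta-\int\tau\,d\hat Q\Big)^2\,\Big|\,X_1,\dots,X_n\Big].$$

### Balancing weights that account for censoring

Let $K(t)=P(C\ge t)$ be any censoring curve and put $H=1/K\in[1,\infty]$. Let $\mathcal G$ be the set of nondecreasing right-continuous functions $g:(0,\infty)\to[0,L]$. Define

$$R_K(t;g)=\int_0^{H(t)}\{t-g(u)\}^2du,\qquad W(K)=\min_{g\in\mathcal G}\ \sup_{0\le t\le L}R_K(t;g).\tag{1}$$

Web Appendix 1 shows that the minimum is attained by some $g_K\ge L/2$. It also shows that $W(K)$ is the supremum, over all distributions $F$ of $Y$, of

$$v(F,K)=\int_0^\infty P\{H(Y)>u\}\operatorname{Var}\{Y\mid H(Y)>u\}\,du.$$

This is the usual efficient (Greenwood) variance of a restricted mean. With $W_a(x)=W\{K_a(\cdot,x)\}$, our tilting function is

$$h^*(x)=\Big\{\frac{W_1(x)}{e(x)}+\frac{W_0(x)}{1-e(x)}\Big\}^{-1},\tag{2}$$

taken to be zero if either term is infinite.

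### Combining PS weighting and IPCW

For a unit with $h^*(X)>0$, let $K=K_A(\cdot,X)$ and $g=g_K$. Write $c_a(x)=\int_0^1g_{K_a(\cdot,x)}(u)\,du$ and $\tilde U=\min(U,L)$.

If $\delta=1$ or $U\ge L$, then $Y$ is observed and we set $\tilde Y=Y$. Otherwise $\tilde Y$ is the average of $g$ over $[H(U),H(U+)]$, read as $g\{H(U)\}$ if this interval is a point. Put

$$Z=c_A+\int_0^{H(\tilde U)}\{\tilde Y-g(u)\}\,du,\tag{3}$$

$$\psi=c_1-c_0+\frac{A(Z-c_1)}{e}-\frac{(1-A)(Z-c_0)}{1-e},\qquad \hat\Delta_h=\frac{\sum_ih(X_i)\psi_i}{\sum_ih(X_i)}.\tag{4}$$

Equation 3 is a form of the augmented inverse probability of censoring weighting (IPCW) transformation of Robins and Rotnitzky (8). Here the augmentation comes from equation 1 instead of an outcome regression.

For $0<\kappa\le1$, let $h_\kappa$ be given by equation 2 with $\max(K_a,\kappa)$ in place of $K_a$. Put $N=\sum_ih^*(X_i)$ and $N_\kappa=\sum_ih_\kappa(X_i)$.

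**Theorem 1.**

(a) *If $N>0$, then $\hat\Delta_{h^*}$ is conditionally unbiased for $\Delta_{h^*,n}$ and has risk at most $1/N$.*

(b) *For every $n$ and $\kappa$, every procedure has risk at least*
$$\Big(\sqrt{N_\kappa}+\frac{4\pi}{\kappa L}\Big)^{-2}.$$

(c) *Almost surely, $n$ times the infimum of the risk over all procedures tends to $1/Eh^*\in(0,\infty]$. For a fixed $h$, $n$ times the infimum over all estimators of $\Delta_{h,n}$ tends to*
$$\bar V(h)=\frac{E(h^2/h^*)}{(Eh)^2},\qquad\text{with }0/0=0.$$
*If $Eh^*>0$, then $\bar V(h)=1/Eh^*$ if and only if $h$ is proportional to $h^*$ almost surely.*

The proof is in Web Appendix 2. If both censoring scores are at least $\kappa$ at time $L$, then $N_\kappa=N$, and the two bounds differ by a factor $1+O(N^{-1/2})$.

### When overlap weighting is optimal

The next result evaluates $W$. Let $B(K)=\sup_{0\le t<L}(L-t)^2/K(t)$.

**Theorem 2.**

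(a) *$W(K)\ge L^2/4$, with equality if and only if $K(t)\ge1-t/L$ on $[0,L]$.*

(b) *$B(K)/4\le W(K)\le B(K)$, and both constants are attained.*

(c) *Let $K(t)=\exp(-\rho t)$, $z=\rho L$ and $z_0=1+\log2+\pi/2$. Then*
$$W(K)=\begin{cases}L^2/4,&z\le1,\\ (1+w)^4/(4\rho^2),&1\le z\le z_0,\\ 4\exp(z-z_0)/\rho^2,&z\ge z_0,\end{cases}$$
*where $w\in[0,1]$ solves $z=1+\log(1+w^2)+2\arctan w$.*

**Corollary.** *Suppose that $0<e<1$ and $Eh^*>0$.*

(a) *OW attains the optimal value $1/Eh^*$ if and only if $(1-e)W_1+eW_0$ is almost surely constant.*

(b) *This holds if censoring is independent of $(A,X)$. It also holds, however censoring depends on $(A,X)$, if almost surely*
$$K_a(t,X)\ge1-t/L\qquad(0\le t\le L;\ a=0,1).\tag{5}$$
*If condition 5 has probability strictly between 0 and 1, OW is not optimal.*

(c) *Replacing $W$ by $B$ in equation 2 gives an explicit tilting function $h_B$ with $\bar V(h_B)\le25/(16Eh^*)$.*

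Web Appendix 3 gives the proofs. Under condition 5 the optimal estimator is simply

$$\hat\Delta=\frac{\sum_i(A_i-e_i)(Z_i-L/2)}{\sum_ie_i(1-e_i)},\qquad Z_i=L-\frac{\delta_i(L-U_i)_+}{K_{A_i}(U_i,X_i)},$$

where $e_i=e(X_i)$. With $n_o=\sum_ie_i(1-e_i)$, Theorem 1 with $\kappa=1$ places the minimax root mean squared error between $L/\{2(\sqrt{n_o}+2\pi)\}$ and $L/(2\sqrt{n_o})$.

Centering at the midpoint is familiar from minimax theory for uncensored bounded outcomes (9, 10), as are two-point least favorable distributions (11). Theorem 2(b) resembles Muckenhoupt's criterion for weighted Hardy inequalities (12). It shows that $W(K)$ is finite exactly when $K(t)$ is bounded below by a positive multiple of $(L-t)^2$. In particular, $K(L)>0$ is not needed.

### Estimated propensity and censoring scores

We now use the working models of Cao et al. (5): logistic regression for the PS and a Cox model for censoring on $[0,L]$ in each arm.

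Split the sample into halves. For each unit, use the scores fitted on the other half, with censoring curves $\tilde K_a$, to compute $\hat h$ from equation 2, $\hat c_a$, and $\hat m_a(s)=g_{\tilde K_a}\{1/\tilde K_a(s,X)\}$. Because $\tilde K_a$ is a step function, equation 1 is then a finite convex program. Let $\hat e$ and $\hat H_a=1/\hat K_a$ come from the full-sample maximum likelihood, partial likelihood and Breslow fits. Define $\hat\Delta$ by equation 4 with these estimates and

$$\hat Z=\tilde Y\hat H_A(\tilde U)-\int_{[0,\tilde U)}\hat m_A\,d\hat H_A,\tag{6}$$

where $\tilde Y=\hat m_A(U)$ if $Y$ is unobserved. For a known continuous censoring score, equation 6 equals equation 3.

**Theorem 3.** *Suppose that $X$ is bounded, the working models are correct with nonsingular information matrices, the baseline censoring hazards are continuous and positive on $[0,L]$, and $P(U\ge L\mid A=a)>0$ for both arms. Then $\sqrt n(\hat\Delta-\Delta_{\hat h,n})$ converges in distribution to a centered normal law with variance at most $1/Eh^*$. The interval*
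$$\hat\Delta\pm1.96\Big\{\sum_i\hat h(X_i)\Big\}^{-1/2}$$
*covers $\Delta_{\hat h,n}$ with limiting probability at least 0.95.*

The proof is in Web Appendix 4.

### Population estimands

Estimating $\Delta_h$ adds variability from sampling the covariates. For a fixed known $h$, the efficiency bound is (7)

$$V(h,\mathbf F)=\frac{E[h^2\{k+(\tau-\Delta_h)^2\}]}{(Eh)^2},\qquad k=\frac{v_1}{e}+\frac{v_0}{1-e},$$

where $v_a(x)$ is the efficient variance $v$ in arm $a$ at $x$. One might hope that Theorem 1 carries over with the same constant. It does not, but the loss is at most one third.

**Theorem 4.**

(a) *Let $Eh^*>0$. For every $\mathbf F$, $\sqrt n(\hat\Delta_{h^*}-\Delta_{h^*})$ is asymptotically normal with mean zero and variance at most $4/(3Eh^*)$. For every sequence of procedures, $n$ times the worst-case unconditional mean squared error has lower limit at least $1/Eh^*$.*

(b) *If there is no censoring, $0<e<1$, and $e(1-e)$ is not almost surely constant, then $\sup_{\mathbf F}V(h,\mathbf F)>1/Eh^*$ for every $h$.*

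(c) *Fix $\mathbf F$ with $0<k<\infty$ and $E(1/k)<\infty$. Then*
$$\frac1{\min_hV(h,\mathbf F)}=\max_{|t|\le L}\ \inf_{b\in\mathbb R}J(t,b),\qquad J(t,b)=E\frac{\{1+b(\tau-t)\}_+^2}{k+(\tau-t)^2}.$$
*Let $t$ be a maximizer. If $\tau-t$ takes both signs with positive probability, the infimum is attained at some $b$, and an optimal tilting function is*
$$h=\frac{\{1+b(\tau-t)\}_+}{k+(\tau-t)^2}.$$
*Otherwise $h=I(\tau=t)/k$ is optimal.*

The proof is in Web Appendix 5. For a constant effect, part (c) gives the inverse-variance rule $h=1/k$ of Crump et al. (2), and hence OW under homoscedasticity.

## ANALYTIC COMPARISONS

*Exponential censoring.* The variance bound used by Tenkorang et al. (7) is $v\le L^2/\{4K(L)\}$. Table 1 compares it with the sharp bound from Theorem 2(c).

**Table 1.** Bounds on the Variance Under Exponential Censoring, as Multiples of $L^2/4$

| $\rho L$ | 1 | 2 | 3 | 5 |
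|---|---|---|---|---|
| Bound based on $K(L)$ | 2.72 | 7.39 | 20.1 | 148 |
| Sharp bound | 1.00 | 1.07 | 1.36 | 3.63 |

*Timing of censoring.* Let $e=1/2$ and take two equally likely strata, each with the same censoring in both arms. In the first, $K(t)=\max(1-t/L,\varepsilon)$. In the second, $K(t)=1$ for $t\le L/2$ and $K(t)=\varepsilon$ afterwards. By Theorem 2, their values of $W$ are $W'=L^2/4$ and $W''\ge L^2/(16\varepsilon)$.

Any tilting function determined by the PS and the censoring scores at $L$ is constant here. This includes IPTW, trimming, OW and the whole family of Tenkorang et al. (7). For each of them,

$$\frac{\bar V(h)}{\bar V(h^*)}=\frac{(W'+W'')^2}{4W'W''}\ge\frac1{16\varepsilon},$$

which is unbounded as $\varepsilon\to0$.

## DISCUSSION

The worst-case precision of an RMCST comparison depends on each censoring curve only through the number $W(K)$. Censoring that is stochastically no earlier than uniform on $[0,L]$ leaves this number unchanged. In that range, OW is asymptotically minimax among all procedures without homoscedasticity. Under heavier censoring, equation 2 gives the optimal correction, which depends on when patients are lost as well as on how many are lost.

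Three limitations remain. First, a worst-case guarantee can be conservative at a particular outcome law. Theorem 4(c) gives the best efficiency bound there, but its weights depend on that law. Second, for population estimands we determine the minimax constant only within the factor 4/3. Third, Theorem 3 requires correct working models and is pointwise in the outcome law, and we have not studied its small-sample behavior by simulation.

## WEB APPENDIX 1: Three lemmas on a censored mean

With $L^1$ convergence on bounded intervals, $\mathcal G$ is convex and metrizable, and it is compact by Helly's theorem. We use the minimax theorem in the following form: a continuous convex–concave function on a product of compact convex sets has a saddle point (13). Call $t$ dyadic if $t/L$ is a dyadic rational.

**Lemma 1.** *The minimum in equation 1 is attained by some $g_K\ge L/2$. Moreover, $W(K)=\sup_Fv(F,K)$, and $W\{\max(K,\kappa)\}\uparrow W(K)$ as $\kappa\downarrow0$. If $H$ is bounded, the supremum may be restricted to distributions on finitely many dyadic points with rational masses.*

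*Proof.* By Fubini's theorem,
$$E_FR_K(Y;g)=\int_0^\infty E_F[\{Y-g(u)\}^2I\{H(Y)>u\}]\,du.$$
The integrand is minimized by $g(u)=E_F\{Y\mid H(Y)>u\}$, which we set to $L$ when the event is null. This function belongs to $\mathcal G$. Hence $v(F,K)=\min_gE_FR_K(Y;g)\le W(K)$, where $W$ is for now an infimum.

Let $K_j=\max(K,1/j)$ and $H_j=1/K_j$. Restrict $F$ to the grid $\{iL2^{-j}:0\le i\le2^j\}$, and take a saddle point $(F_j,g_j)$ of $E_FR_{K_j}(Y;g)$. Its value $w_j=v(F_j,K_j)$ is nondecreasing in $j$, and $w_j\le W(K_j)\le W(K)$.

Let $t$ be the smallest atom of $F_j$ and $\mu$ its mean. Then $g_j=\mu$ on $(0,H_j(t))$, so
$$H_j(t)(\mu-t)^2=R_{K_j}(t;g_j)=w_j\ge R_{K_j}(L;g_j)\ge H_j(t)(L-\mu)^2.$$
Thus $g_j\ge\mu\ge L/2$.

Let $g$ be a subsequential limit of $g_j$. Fatou's lemma gives $R_K(t;g)\le\lim w_j$ for dyadic $t$. Left continuity of $H$ and Fatou's lemma extend this to every $t$. Therefore $w_j\uparrow W(K)$ and $g$ is a minimizer. Since $v(F_j,K)\ge w_j$, the supremum formula follows. The last claim holds because, for bounded $H$, $v$ is continuous in the masses. ∎

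The objective in equation 1 is the supremum of $R_{K_j}(t;g)$ over $j$ and dyadic $t$. For $K=K_a(\cdot,x)$ it is therefore jointly Borel in $(x,g)$ and lower semicontinuous on the compact set $\{g\ge L/2\}$. Such an objective has a Borel minimizer (14), so $g_K$ can be chosen measurably in $x$.

**Lemma 2.** *Let $W(K)<\infty$, $g=g_K$ and $c=\int_0^1g$. For every $y\in[0,L]$, the variable in equation 3 satisfies $E(Z\mid Y=y)=y$ and $E\{(Z-c)^2\mid Y=y\}\le R_K(y;g)$.*

*Proof.* For $t<L$ and any $g$,
$$R_K(t;g)+R_K(L;g)\ge H(t)(L-t)^2/2.\tag{A1}$$
So $H$ is finite on $[0,L)$.

Let $\xi$ be an independent uniform variable on $(0,1)$, and define $1/\Xi=K(C+)+\xi\{K(C)-K(C+)\}$. Then $1/\Xi$ is uniform, so $\Xi$ has density $u^{-2}$ on $(1,\infty)$. With $b=H(y)$, the events $\{C\ge y\}$ and $\{\Xi\ge b\}$ agree almost surely.

Put $G(u)=\int_0^u(y-g)$. Let $Z'=G(b)$ if $\Xi\ge b$, and $Z'=G(\Xi)-\Xi G'(\Xi)$ otherwise. Integrating the identities
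$$\frac{G-uG'}{u^2}=-\Big(\frac Gu\Big)',\qquad \frac{(G-uG')^2}{u^2}=G'^2-\Big(\frac{G^2}u\Big)'$$
over $(1,b)$ gives
$$EZ'=G(1)=y-c,\qquad EZ'^2=G(1)^2+\int_1^bG'^2\le R_K(y;g).$$
When $b=\infty$ the boundary terms vanish, because $G'\in L^2$ implies $G(u)^2/u\to0$.

It remains to check that $Z-c=E(Z'\mid C)$. This is immediate unless $C<y$ is an atom. In that case, with $p=H(C)$ and $q=H(C+)$, the first identity gives
$$E(Z'\mid C)=G(p)-p\,\frac{G(q)-G(p)}{q-p}=p\tilde Y-\int_0^pg=Z-c.$$
Jensen's inequality completes the proof. ∎

**Lemma 3.** *Let $F$ have finite support in $[0,L]$, and suppose $v=v\{F,\max(K,\kappa)\}>0$. There is a function $s$ with*
$$E_Fs(T)=0,\qquad E_F\{Ts(T)\}=1,\qquad |s|\le L/(\kappa v),$$
*such that $\bar s=E_F\{s(T)\mid U,\delta\}$ satisfies $E\bar s^2\le1/v$ under censoring by $K$.*

*Proof.* Let $t_1<\dots<t_J$ be the atoms. For $j<J$, put
$$\lambda_j=P(T=t_j\mid T\ge t_j),\qquad r_j=E(T-t_j\mid T>t_j),\qquad b_j=1/\max\{K(t_j),\kappa\}.$$
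The variables $\xi_j=r_j\{\lambda_jI(T\ge t_j)-I(T=t_j)\}$ are the increments of the martingale obtained by conditioning $T$ on its history through $t_j$. They are orthogonal and sum to $T-ET$, and $\sum_{i\ge j}E\xi_i^2=P(T\ge t_j)\operatorname{Var}(T\mid T\ge t_j)$. Summation by parts gives $v=\sum_jb_jE\xi_j^2$.

Take $s=\sum_jb_j\xi_j/v$, which satisfies the two moment equations. We have $r_j\le L$, and $\sum_j\lambda_jr_j\le L$ because the terms $\lambda_jr_j=E(T\mid T>t_j)-E(T\mid T\ge t_j)$ telescope. Thus $vs$ is a difference of two numbers in $[0,L/\kappa]$.

Conditioning on $C$ and the history of $T$ through $C$ turns $s$ into $\sum_jI(C\ge t_j)b_j\xi_j/v$. This is a function of $(U,\delta)$, so it equals $\bar s$. Its second moment is $\sum_jK(t_j)b_j^2E\xi_j^2/v^2\le1/v$. ∎

## WEB APPENDIX 2: Proof of Theorem 1

*Upper bound.* Put $\gamma=c_1-c_0$. Where $h^*>0$, Lemma 2 gives
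$$E(\psi\mid X)=\tau,\qquad E\{(\psi-\gamma)^2\mid X\}\le\frac{W_1}e+\frac{W_0}{1-e}=\frac1{h^*}.\tag{A2}$$
So, for any $h$ that vanishes where $h^*$ does, $\hat\Delta_h$ is conditionally unbiased with risk at most
$$\frac{\sum_ih(X_i)^2/h^*(X_i)}{\{\sum_ih(X_i)\}^2}.\tag{A3}$$
Taking $h=h^*$ proves part (a).

*Lower bound.* We construct a family of outcome laws along which the conditional effect moves by a prescribed amount at every $x$. Fix $\kappa$, a number $\epsilon\in(0,1)$ and a measurable function $q(x)\in[0,1]$.

Enumerate the countable family in Lemma 1. Let $F_{a,x}$ be its first member whose variance $v_a(x)$ under $\max\{K_a(\cdot,x),\kappa\}$ is at least $1-\epsilon$ times the supremum. By inequality A1 at $t=0$, $v_a\ge(1-\epsilon)L^2/4$. The functions $s_{a,x}$ of Lemma 3 are therefore bounded by $M=4/\{(1-\epsilon)\kappa L\}$.

Put $\alpha=(1-e)v_1/\{(1-e)v_1+ev_0\}$. For $|\theta|<1/M$, define
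$$dF^\theta_{1,x}=(1+\theta q\alpha s_{1,x})\,dF_{1,x},\qquad dF^\theta_{0,x}=\{1-\theta q(1-\alpha)s_{0,x}\}\,dF_{0,x}.$$
Then $\tau_\theta=\tau_0+\theta q$. Given $X_i$, the likelihood ratio of observation $i$ relative to $\theta=0$ is $1+\theta\sigma_i$, where $\sigma=q\{A\alpha\bar s_1-(1-A)(1-\alpha)\bar s_0\}$. We have $|\sigma|\le M$ and
$$E_0(\sigma^2\mid X)\le q^2\Big\{\frac{e\alpha^2}{v_1}+\frac{(1-e)(1-\alpha)^2}{v_0}\Big\}=\frac{q^2e(1-e)}{(1-e)v_1+ev_0}\le\frac{q^2h_\kappa}{1-\epsilon}.$$
The Fisher information of the sample is $\mathcal I(\theta)=\sum_iE_0\{\sigma_i^2/(1+\theta\sigma_i)\mid X_i\}$. Hence
$$\frac{\mathcal I(\theta)+\mathcal I(-\theta)}2\le\frac{\mathcal I(0)}{1-\theta^2M^2}.$$

The van Trees inequality (15) says that the Bayes mean squared error of any estimator of $\theta$ is at least the reciprocal of the sum of the prior mean of $\mathcal I(\theta)$ and the Fisher information of the prior. For $d<1/M$, use the prior density $d^{-1}\cos^2\{\pi\theta/(2d)\}$ on $[-d,d]$, whose information is $\pi^2/d^2$. The worst-case mean squared error for $\theta$ is then at least
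$$\sup_{0<d<1/M}\Big\{\frac{\mathcal I(0)}{1-d^2M^2}+\frac{\pi^2}{d^2}\Big\}^{-1}=\big\{\sqrt{\mathcal I(0)}+\pi M\big\}^{-2}.\tag{A4}$$

Take $q=1$. Then $\int\tau_\theta\,d\hat Q=\int\tau_0\,d\hat Q+\theta$, however $\hat Q$ was chosen. Thus $\hat\Delta-\int\tau_0\,d\hat Q$ is an estimator of $\theta$ with exactly the error of the procedure. Applying equation A4 and letting $\epsilon\downarrow0$ proves part (b).

*Limits.* By Lemma 1, $h_\kappa\downarrow h^*$, and $h_\kappa\le L^{-2}$. Parts (a) and (b) and the strong law give the first limit in part (c).

For a fixed $h$, the estimand $\Delta_{h,n}$ has slope $\sum_ih(X_i)q(X_i)/\sum_ih(X_i)$ in $\theta$. Apply equation A4 and let $\epsilon\downarrow0$, $n\to\infty$ and $\kappa\downarrow0$, in that order. The lower limit of $n$ times the minimax risk is at least
$$\frac{\{E(hq)\}^2}{(Eh)^2E(q^2h^*)}.$$
This expression is unchanged by rescaling $q$, so we may take $q=\min(h/h^*,j)$. Then $E(q^2h^*)\le E(hq)$, and $E(hq)\uparrow E(h^2/h^*)$ as $j\to\infty$. The lower limit is therefore at least $\bar V(h)$. When $\bar V(h)<\infty$, expression A3 gives the matching upper limit. The last claim is the equality case of $(Eh)^2\le E(h^2/h^*)\,Eh^*$. ∎

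## WEB APPENDIX 3: Proofs of Theorem 2 and the corollary

*Part (a).* For every $g$,
$$R_K(0;g)+R_K(L;g)=\int_0^1\{g^2+(L-g)^2\}+\int_1^{H(L)}(L-g)^2\ge L^2/2.$$
So $W\ge L^2/4$, and equality forces $g=L/2$ on $(0,1)$ and $g=L$ on $(1,H(L))$. For this $g$, $R_K(L;g)=L^2/4$, and for $t<L$,
$$R_K(t;g)-L^2/4=(L-t)\{(L-t)H(t)-L\}.$$
This is nonpositive exactly when $K(t)\ge1-t/L$.

*Part (b).* The lower bound is inequality A1, and it is attained at $K=1$. The upper bound follows by taking $g=L$.

To see that the upper bound is attained, let $L=1$ and $K(t)=(1-t)^2$, so that $B=1$. Since $R_K(1;g_K)<\infty$, we have $1-g_K\in L^2(0,\infty)$. Hence, as $d\downarrow0$,
$$R_K(1-d;g_K)\ge1-2d\int_0^{d^{-2}}(1-g_K)\longrightarrow1.$$

*Part (c).* The case $z\le1$ follows from part (a). Otherwise rescale time so that $\rho=1$ and $L=z>1$. We exhibit a saddle point.

Put $t_2=L-1$ and $t_1=(L-z_0)_+$. For $t\in[t_1,t_2]$, define $r(t)\in[1,2]$ by
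$$t_2-t=\log\{1+(r-1)^2\}+2\arctan(r-1).$$
Then $r(t_2)=1$ and $rr'=r-1-r^2/2$. Put $y=r(t_1)$ and $c=t_1+y^2/2$, and note that $y=2$ if $t_1>0$.

Let $m(t)$ equal $c$ on $[0,t_1)$, $t+r(t)$ on $[t_1,t_2]$, and $L$ afterwards. On $(t_1,t_2)$ we have $m'=(2r-1-r^2/2)/r>0$, and also $c\le m(t_1)$. So setting $g=c$ on $(0,1)$ and $g(\exp t)=m(t)$ defines an element of $\mathcal G$.

Write $R(t)=R_K(t;g)$ and $D(t)=\int_0^{\exp t}\{g(u)-t\}\,du$. There are three ranges.

- On $[t_1,t_2]$, we have $D'=(r-1)\exp t=(r^2\exp(t)/2)'$ and $D(t_1)=y^2\exp(t_1)/2$. Thus $R'=r^2\exp t-2D=0$, and $R$ equals $R_0=y^4\exp(t_1)/4$.
- On $[0,t_1)$, $R(t)=(t_1+2-t)^2\exp t$ increases to $R_0$.
- For $t=t_2+d$ with $0\le d\le1$, $R(t)-R_0=\exp(t_2)(1-d)\{(1-d)\exp d-1\}\le0$, with equality at $t=L$.

Hence $W\le R_0$.

Now let $F$ have mass $1-y/2$ at $t_1$, hazard $m'/r$ on $(t_1,t_2)$, and its remaining mass at $L$. Its mean residual life on $[t_1,t_2]$ is $r$, because both functions solve $f'=(m'/r)f-1$ with $f(t_2)=1$. Its mean is $t_1+y^2/2=c$. Thus $g(u)=E_F\{Y\mid H(Y)>u\}$ for $u<H(L)$, and $W\ge v(F,K)=E_FR(Y)=R_0$. Setting $w=y-1$ gives the formula. ∎

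*Corollary.* Since $h^*=e(1-e)/\{(1-e)W_1+eW_0\}$, part (a) follows from Theorem 1(c). The denominator is constant when the censoring curve does not depend on $(A,X)$. By Theorem 2(a), it equals $L^2/4$ exactly where condition 5 holds. This proves part (b).

For part (c), Theorem 2(b) gives $h_B=qh^*$ with $1/4\le q\le1$, so $q^2\le(5q-1)/4$. With $\mu=E(qh^*)/Eh^*$, we obtain $\bar V(h_B)\,Eh^*\le(5\mu-1)/(4\mu^2)\le25/16$. This is Kantorovich's inequality. ∎

## WEB APPENDIX 4: Proof of Theorem 3

Let $\eta$ collect the regression coefficients and the two cumulative baseline hazards, with the supremum norm. Call a direction $\zeta$ smooth if its cumulative hazard components are continuously differentiable and vanish at 0. Let $S_\zeta$ be its score, and let $\mathcal T$ be the closed linear span of these scores.

We use the following standard properties of the logistic, partial likelihood and Breslow estimators under the stated conditions (16, chapters VII–VIII; 17, chapter 25):

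- $\hat\eta-\eta=n^{-1}\sum_i\iota_i+o_P(n^{-1/2})$.
- $\sqrt n(\hat\eta-\eta)$ has a tight Gaussian limit with continuous paths.
- Each coordinate of $\iota$ lies in $\mathcal T$, and $E(\iota S_\zeta)=\zeta$.

Write $f=(h^*,c_0,c_1,m_0,m_1)$, where $m_a=g_{K_a}\circ H_a$, and let $\hat f$ be its cross-fitted estimate. Let $\phi(f,\eta)=h^*(\psi-\tau)$, with $Z$ computed by equation 6, and define $\phi(\hat f,\eta)$ likewise. Then
$$\hat\Delta-\Delta_{\hat h,n}=\frac{\sum_i\phi_i(\hat f,\hat\eta)}{\sum_i\hat h(X_i)}.$$

For any bounded $m$ and continuous $K$ with $K(L)>0$, the variables $I(C<y)m(C)H(C)$ and $\int_0^{\min(C,y)}m\,dH$ both have mean $\int_0^ymK\,dH$. Hence, whenever the data are generated under $\eta$, $\phi(\cdot,\eta)$ has mean zero for every bounded first argument.

*Step 1: convergence of $\hat f$.* Fix $(a,x)$. The true $H$ is bounded, continuous and strictly increasing. So $R_K$ is jointly continuous, and there is a saddle point $(F,g)$ with $F$ ranging over all distributions on $[0,L]$.

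Every minimizer $g$ forms a saddle point with this $F$. It therefore satisfies $R_K(\cdot;g)=W$ on the support of $F$. It also equals $E_F\{Y\mid H(Y)>u\}$ for $u<H(\bar t)$, where $\bar t$ is the largest support point. If $\bar t<L$, then $g\le\bar t$ on that range and $R_K(L;g)>R_K(\bar t;g)=W$, which is impossible. So the minimizer is unique on $(0,H(L))$.

Next, $|R_{\tilde K}-R_K|\le L^2\|1/\tilde K-H\|_\infty=o_P(1)$ uniformly in $(t,g)$. Compactness and uniqueness imply that $\hat h(x)$ and $\hat c_a(x)$ converge in probability to their true values. By monotonicity, so does $\hat m_a(s)$ for all but countably many $s$.

All these functions are uniformly bounded, and $C$ has a density on $[0,L]$. Dominated convergence gives $\|\phi(\hat f,\eta)-\phi(f,\eta)\|_{L^2}=o_P(1)$. Chebyshev's inequality, applied to each half given the other, yields
$$n^{-1/2}\sum_i\{\phi_i(\hat f,\eta)-\phi_i(f,\eta)\}=o_P(1),\qquad n^{-1}\sum_i\hat h(X_i)\to_PEh^*.$$

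*Step 2: linearization in $\eta$.* The level sets of a monotone function $m$ with values in $[0,L]$ are intervals. So $|\int_{[0,t)}m\,dG|\le2L\|G\|_\infty$ for every $G$ of bounded variation. Equation 6 is thus a uniformly bounded linear functional of $H$.

Both $H$ and the inverse treatment probabilities are twice differentiable in $\eta$, with derivatives that are locally bounded uniformly in $x$. Hence
$$\phi_i(\hat f,\hat\eta)-\phi_i(\hat f,\eta)=D_i(\hat f)[\hat\eta-\eta]+O_P(n^{-1})$$
uniformly in $i$, where the linear functionals $D_i(\hat f)$ have uniformly bounded norms.

For each smooth $\zeta$, the argument of Step 1 gives $n^{-1}\sum_iD_i(\hat f)[\zeta]\to_P\bar D[\zeta]$, where $\bar D=ED(f)$. With arbitrarily high limiting probability, $\sqrt n(\hat\eta-\eta)$ lies within any prescribed distance of a finite set of smooth directions. Therefore
$$n^{-1/2}\sum_i\phi_i(\hat f,\hat\eta)=n^{-1/2}\sum_i\{\phi_i(f,\eta)+\bar D[\iota_i]\}+o_P(1).$$

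*Step 3: projection.* This step is the argument of Robins and Rotnitzky (8). Differentiating $E_\eta\phi(f,\eta)=0$ gives $\bar D[\zeta]=-E(\phi S_\zeta)$. The variable $\bar D[\iota]$ is an integral of coordinates of $\iota$ against a finite signed measure. So it lies in $\mathcal T$, and $E(\bar D[\iota]S_\zeta)=\bar D[\zeta]$. Thus $-\bar D[\iota]$ is the orthogonal projection of $\phi$ on $\mathcal T$.

By equation A2,
$$E(\phi+\bar D[\iota])^2\le E\phi^2\le Eh^*.$$
The central limit theorem and Slutsky's lemma give both conclusions. ∎

## WEB APPENDIX 5: Proof of Theorem 4

*Part (a).* For the lower bound, repeat Web Appendix 2 with $q=1$ and without conditioning. The information is then $\mathcal I(0)\le nEh_\kappa/(1-\epsilon)$.

For the upper bound, rescale to $L=1$ and put $t=\Delta_{h^*}$. Let $E_*$ denote expectation in the population tilted by $h^*$. By the central limit theorem and equation A2, the asymptotic variance is
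$$\frac{E\{h^{*2}(\psi-t)^2\}}{(Eh^*)^2}\le\frac{1+\mathcal E}{Eh^*},\qquad \mathcal E=E_*\big[h^*\{(\tau-t)^2-(\tau-\gamma)^2\}\big].$$

Lemma 1 gives $c_a\in[1/2,1]$, and $W_a\ge\int_0^1g_{K_a}^2\ge c_a^2$. Hence $|\gamma|\le1/2$ and
$$1/h^*\ge(c_1+c_0)^2\ge(1+|\gamma|)^2.$$

The expression in braces in $\mathcal E$ is affine in $\tau\in[-1,1]$, and $E_*\tau=t$. Interpolating between $\tau=\pm1$ and substituting $y=1/(1+|\gamma|)$ gives
$$\mathcal E\le\frac{1+t}2\,p(1-t)+\frac{1-t}2\,p(1+t),\qquad p(s)=\max_{2/3\le y\le1}\{s^2y^2-(2y-1)^2\}_+.$$
Maximizing the quadratic shows that $p(s)=(4s^2-1)_+/9$ for $s\le1$, that $p(s)\le s^2/(4-s^2)$ for $s<2$, and that $p(s)=s^2-1$ for $\sqrt2\le s\le2$.

By symmetry, assume $t\ge0$. If $t\le1/2$, then
$$\mathcal E\le\frac{(1+t)\{4(1-t)^2-1\}}{18}+\frac{(1+t)^2}{2(3+t)}=\frac13-\frac{2t^2(2-2t-t^2)}{9(3+t)}\le\frac13.$$
If $t\ge1/2$, then $\mathcal E\le t(1-t)(2+t)/2\le(7\sqrt7-10)/27<1/3$.

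*Part (b).* Let $L=1$, so that $h^*=4e(1-e)$. For a function $\tau$ with $|\tau|\le1/2$, let $T^{(1)}$ and $T^{(0)}$ take values in $\{0,1\}$ with conditional means $1/2+e\tau$ and $1/2-(1-e)\tau$. Then $k=1/h^*-\tau^2$, and
$$V(h,\mathbf F)=\bar V(h)+\frac{\Delta_h^2E(h^2)-2\Delta_hE(h^2\tau)}{(Eh)^2}.$$
If $h$ is not proportional to $h^*$, take $\tau=0$ and apply Theorem 1(c). Otherwise $h$ and $h^2$ are bounded and linearly independent. A small linear combination $\tau$ of them then satisfies $E(h^2\tau)=0$ and $\Delta_h\ne0$, which gives the strict inequality.

*Part (c).* Write $d_t=k+(\tau-t)^2$. For any $h$, any $b$ and $t=\Delta_h$, the Cauchy–Schwarz inequality gives
$$Eh=E[h\{1+b(\tau-t)\}]\le E[h\{1+b(\tau-t)\}_+]\le\{E(h^2d_t)\,J(t,b)\}^{1/2}.$$
So $1/V(h,\mathbf F)\le\inf_bJ(\Delta_h,b)$.

By dominated convergence $J$ is continuous. Hence $\inf_bJ(\cdot,b)$ is upper semicontinuous and attains its maximum at some $t$. The maximum is positive because $V(h,\mathbf F)<\infty$ for $h=1/(k+L^2)$.

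If $\tau-t$ takes both signs, then $J(t,\cdot)$ is differentiable and tends to infinity in both directions, so it has a minimizer $b$. For $h=\{1+b(\tau-t)\}_+/d_t$, the first-order condition reads $E\{h(\tau-t)\}=0$. Thus $\Delta_h=t$ and $Eh=E(h^2d_t)=J(t,b)$, which gives $1/V(h,\mathbf F)=J(t,b)$.

Otherwise, sending $b$ to $+\infty$ or $-\infty$ shows that $\inf_bJ(t,b)=E\{I(\tau=t)/k\}$. This equals $1/V(h,\mathbf F)$ for $h=I(\tau=t)/k$. ∎
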